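# A short proof of Usuki's counting theorem for Littlewood's conjecture, with the optimal order of growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outside a single set of pairs $(\alpha,\beta)$ of Hausdorff dimension zero, and for every $\varepsilon>0$, the inequality $n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon$ has $\gg_{\alpha,\beta,\varepsilon}(\log N)^2$ solutions $n\le N$ for all large $N$. This implies Usuki's lower bound of order $(\log N/\log\log N)^2$, and the order $(\log N)^2$ is best possible. The proof consists of an elementary counting lemma and one entropy argument. Its only deep input, as in Usuki's proof, is the measure rigidity theorem of Einsiedler, Katok and Lindenstrauss.

## 1. Introduction

Write $\langle\cdot\rangle$ for the distance to the nearest integer. For $x=(\alpha,\beta)\in\mathbb R^2$ put
$$R_\varepsilon(x,N)=\#\{n\in\mathbb Z:\ 1\le n\le N,\ \ n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon\}.$$
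Littlewood's conjecture says that $R_\varepsilon(x,N)\to\infty$ for every $x$ and every $\varepsilon>0$.

**Previous results.** Einsiedler, Katok and Lindenstrauss [EKL] proved the conjecture outside a set of Hausdorff dimension zero. Precise counting results are known for Lebesgue-typical $x$; see [BFG] and its references. For all $x$ outside a set of small dimension, Usuki [U1] proved a lower bound of order $\log N$. He then improved it as follows. To my knowledge this is the best previous result, and his proof is the only previous one.

**Theorem U** ([U2, Theorem 1.4]). *For each $0<\gamma<1$ there is $Z(\gamma)\subset\mathbb R^2$ with $\dim_H Z(\gamma)\le15\sqrt\gamma$ such that, for all $x\notin Z(\gamma)$ and $0<\varepsilon<4^{-1}e^{-2}$,*
$$\liminf_{N\to\infty}\frac{(\log\log N)^2}{(\log N)^2}\,R_\varepsilon(x,N)\ge\frac\gamma{72}.$$

We give a simpler proof of a stronger statement.

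**Theorem 1.** *There is $Z\subset\mathbb R^2$ with $\dim_HZ=0$ such that, for all $x\notin Z$ and all $\varepsilon>0$,*
$$\liminf_{N\to\infty}\frac{R_\varepsilon(x,N)}{(\log N)^2}>0.$$

Theorem U follows by taking $Z(\gamma)=Z$ for every $\gamma$, since its lower limit is then $+\infty$ for every $\varepsilon>0$.

**What is new.** Usuki studies the empirical measures of a diagonal orbit in the space of lattices, and distinguishes three cases.

- Large entropy is treated by finding a Haar component. This uses a $\mathbb Z^2$ version of measure rigidity, a tessellation and Siegel transforms.
- Escape of mass is treated by a counting argument, which loses the factor $(\log\log N)^2$.
- The remaining points are discarded using the quantitative dimension estimate of [U1].

Our Lemma 2 bounds the time spent outside one fixed compact set by a *constant* times the number of solutions, up to a negligible error. A point with $o((\log N)^2)$ solutions therefore spends almost all its time in that compact set. Proposition 3 shows directly that such points form a set of dimension zero.

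Only compactly supported limit measures occur. The case distinction, Haar measure, the $\mathbb Z^2$ rigidity statement, the tessellation and the quantitative dimension estimate are all unnecessary. No result of [U1] or [U2] is used.

**Credit.** The triangles in Lemma 2 and the use of multiples of a solution come from Usuki. He takes the multiples belonging to one large triangle, whereas we count multiples for all primitive vectors at once. Proposition 3 could be deduced from the dimension estimate of [U1] and rigidity. Our direct proof follows the strategy of [EKL] and adapts Misiurewicz's proof of the variational principle [M].

## 2. Notation and the rigidity theorem

Norms and diameters in $\mathbb R^2$ and $\mathbb R^3$ refer to the maximum norm $|\cdot|$. The letter $T$ always denotes a positive integer.

Let $X=\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^3$. By Mahler's criterion, the sets
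$$K_\delta=\{\Lambda\in X:\ |v|\ge\delta\text{ for all }v\in\Lambda\setminus\{0\}\},\qquad\delta>0,$$
are compact, and every compact subset of $X$ lies in one of them. Put
$$a_{s,t}=\begin{pmatrix}e^{-s-t}&0&0\\0&e^s&0\\0&0&e^t\end{pmatrix},\qquad u_x=\begin{pmatrix}1&0&0\\ \alpha&1&0\\ \beta&0&1\end{pmatrix},\qquad D_{s,t}=\begin{pmatrix}e^{2s+t}&0\\0&e^{s+2t}\end{pmatrix}.$$
Let $A=\{a_{s,t}:s,t\in\mathbb R\}$ and $a=a_{1,0}$. The lattice $\Lambda_x=u_x\mathbb Z^3$ consists of the vectors $(n,n\alpha+m_1,n\beta+m_2)$ with $n,m_1,m_2\in\mathbb Z$. Matrix multiplication gives
$$a_{s,t}\Lambda_{x'}=u_y\,a_{s,t}\Lambda_x,\qquad\text{where }y=D_{s,t}(x'-x).\tag{1}$$
For compact $K\subset X$, the time spent outside $K$ is
$$B_K(x,T)=\operatorname{area}\{(s,t)\in[0,T]^2:\ a_{s,t}\Lambda_x\notin K\}.$$

**Rigidity theorem** ([EKL, Corollary 1.4]). *An $A$-invariant ergodic probability measure on $X$, for which some one-parameter subgroup of $A$ has positive entropy, is not compactly supported.*

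The entropy $h_\mu(a)$ of an $A$-invariant probability measure $\mu$ is the average of the entropies of its $A$-ergodic components. (Apply [W, Theorem 8.4] to $\mu$ and to these components.) If $\mu$ is compactly supported, then so is almost every component. Hence
$$h_\mu(a)=0\quad\text{for every compactly supported $A$-invariant probability measure }\mu.\tag{2}$$

## 3. Time outside a compact set gives solutions

**Lemma 2.** *For every $x\in\mathbb R^2$, $0<\delta\le\frac12$ and $T\ge1$,*
$$B_{K_\delta}(x,T)\le 9R_{\delta^3}(x,e^{3T})+4T\log T.$$

*Proof.* Let $J=[2\log T,T]^2$. Its complement in $[0,T]^2$ has area at most $4T\log T$. For each primitive vector $v=(n,y_1,y_2)\in\Lambda_x$ with $n\ge1$, put
$$J_v=\{(s,t)\in J:\ |a_{s,t}v|<\delta\},\qquad\sigma_v=\operatorname{area}J_v.$$
A nonzero vector of $\Lambda_x$ with first coordinate $0$ is an integer vector, so its image under $a_{s,t}$ has norm at least $1$ when $s,t\ge0$. The sets $J_v$ therefore cover all $(s,t)\in J$ with $a_{s,t}\Lambda_x\notin K_\delta$. It suffices to prove that $R_{\delta^3}(x,e^{3T})\ge\sum_v\sigma_v/9$.

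To each pair $(v,k)$ with $k$ an integer and $1\le k\le\lceil\sigma_v/9\rceil$, assign the integer $kn$. We show that these integers are at most $e^{3T}$, are distinct, and are solutions.

*Size.* For such a pair, $J_v\ne\emptyset$ and $k\le T^2$. Any point of $J_v$ gives $n<e^{2T}$ and $|y_i|<\delta T^{-2}$. Thus
$$kn\le T^2e^{2T}\le e^{3T},\qquad|ky_1|<\tfrac12,\qquad|ky_2|<\tfrac12.$$

*Distinctness.* The vector $kv$ is the only vector of $\Lambda_x$ with first coordinate $kn$ and other coordinates in $(-\frac12,\frac12)$. So $kn$ determines $kv$. Since $v$ is primitive, $kv$ determines $v$ and $k$.

*The inequality.* We have $kn\langle kn\alpha\rangle\langle kn\beta\rangle=k^3n|y_1y_2|$, and we must show that this is less than $\delta^3$. We may assume $y_1y_2\neq0$. Then $J_v$ lies in the right triangle
$$s<\log\frac\delta{|y_1|},\qquad t<\log\frac\delta{|y_2|},\qquad s+t>\log\frac n\delta,$$
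whose two legs have length $\lambda=\log\bigl(\delta^3/(n|y_1y_2|)\bigr)>0$. Hence
$$k<1+\frac{\sigma_v}9\le1+\frac{\lambda^2}{18}\le e^{\lambda/3}.$$
Cubing gives $k^3n|y_1y_2|<\delta^3$. ∎

## 4. Few orbits spend almost all their time in a compact set

**Proposition 3.** *For every compact $K\subset X$, the set*
$$E_K=\Bigl\{x\in[0,1]^2:\ \liminf_{T\to\infty}T^{-2}B_K(x,T)=0\Bigr\}$$
*has Hausdorff dimension zero.*

*Proof.* Suppose that $\dim_HE_K>4\kappa>0$; in particular $\kappa<1$. We construct a measure that contradicts (2).

**Step 1: an invariant measure.** Fix $\eta>0$. For each $T$, choose a maximal subset of
$$\{x\in[0,1]^2:\ B_K(x,T)\le\eta T^2\}$$
whose points have pairwise distances greater than $e^{1-T}$. For any $T_0$, the closed balls of radius $e^{1-T}$ about these points, taken over all $T\ge T_0$, cover $E_K$.

The chosen subsets have more than $e^{4\kappa T}$ points for infinitely many $T$. Otherwise the convergence of $\sum_Te^{4\kappa T}e^{-dT}$ for every $d>4\kappa$ would give $\dim_HE_K\le4\kappa$.

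Letting $\eta\to0$, we obtain a sequence of integers $T\to\infty$ and finite sets $S_T\subset[0,1]^2$, with pairwise distances greater than $e^{1-T}$, such that
$$\#S_T\ge e^{4\kappa T},\qquad\max_{x\in S_T}B_K(x,T)=o(T^2).$$
All limits in $T$ below are taken along this sequence.

Let $\mu_T$ be the law of $a_{s,t}\Lambda_x$ when $(x,s,t)$ is uniformly distributed in $S_T\times[0,T]\times[0,\kappa T]$. Then $\mu_T(K)\to1$. After passing to a subsequence, $\mu_T$ therefore converges weakly to a probability measure $\mu$ supported in $K$. A fixed translation changes the rectangle $[0,T]\times[0,\kappa T]$ by a proportion $O(1/T)$ of its area, so $\mu$ is $A$-invariant. Its support $Y$ is compact and $A$-invariant.

**Step 2: a partition.** If $\Lambda\in Y$ and $y\ne0$, then $u_y\Lambda\ne\Lambda$. Indeed, suppose $u_y\Lambda=\Lambda$, and take $v\in\Lambda$ with nonzero first coordinate. Then $u_yv-v$ is a nonzero vector of $\Lambda$ with first coordinate $0$. The matrices $a_{-t,-t}$ contract it to $0$ as $t\to\infty$, which contradicts Mahler's criterion for $Y$.

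The annulus $\{1\le|y|\le8\}$ is compact. By continuity, each $\Lambda\in Y$ is thus the centre of an open ball $V\subset X$ such that
$$u_yV\cap V=\emptyset\qquad\text{whenever }1\le|y|\le8.\tag{3}$$
We choose its radius so that $\mu(\partial V)=0$, which excludes only countably many radii.

Cover $Y$ by finitely many such balls $V_1,\dots,V_r$. Put $P_i=V_i\setminus\bigcup_{j<i}V_j$ for $1\le i\le r$, and $P_0=X\setminus\bigcup_jV_j$. The atoms of the partition $\mathcal P=\{P_0,\dots,P_r\}$ have $\mu$-null boundaries, and $P_1,\dots,P_r$ satisfy (3). Moreover $\mu_T(P_0)\to\mu(P_0)=0$.

**Step 3: few points share an itinerary.** Fix $s\in[0,1]$ and $t\in[0,\kappa T]$. For $x\in S_T$ and $k\ge0$, define $W_k\in\{0,\dots,r\}$ by
$$a_{s+k,t}\Lambda_x\in P_{W_k}.$$
Call $W=(W_0,\dots,W_{T-1})$ the *itinerary* of $x$. We claim that
$$\text{a word with $m$ zeros is the itinerary of at most }e^{3\kappa T+5}\,24^m\text{ points of }S_T.\tag{4}$$

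Call a set $Q\subset\mathbb R^2$ *$k$-small* if $D_{s+k,t}Q$ has diameter at most $1$. The rectangle $D_{s,t}[0,1]^2$ has sides at least $1$ and area $e^{3s+3t}$. It is therefore covered by at most $4e^{3s+3t}\le e^{3\kappa T+5}$ unit squares. So the points with a given itinerary $W$ split into at most $e^{3\kappa T+5}$ pieces that are $0$-small.

We refine these pieces for $k=1,\dots,T-1$ in turn. Let $Q$ be a $(k-1)$-small piece. Since $D_{1,0}=\operatorname{diag}(e^2,e)$, the set $D_{s+k,t}Q$ lies in an $8\times3$ rectangle.

- If $W_k=0$, cut $Q$ into at most $24$ pieces that are $k$-small.
- If $W_k\ne0$, then $Q$ is already $k$-small. Indeed, for $x,x'\in Q$, the vector $y=D_{s+k,t}(x'-x)$ has $|y|\le8$. By (1), $u_yP_{W_k}$ meets $P_{W_k}$. So (3) forces $|y|<1$.

At the end every piece is $(T-1)$-small. It then has diameter at most $e^{1-T}$, and so contains at most one point of $S_T$. This proves (4).

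**Step 4: positive entropy.** Now let $(x,s,t)$ be uniformly distributed in $S_T\times[0,1]\times[0,\kappa T]$, and let $H$ denote Shannon entropy. The laws of $a_{s+k,t}\Lambda_x$ for $0\le k<T$ have average $\mu_T$. In particular, the expected number of zeros in $W$ is $T\mu_T(P_0)=o(T)$. By (4),
$$4\kappa T\le\log\#S_T=H(x\mid s,t)\le H(W)+H(x\mid W,s,t)\le H(W)+3\kappa T+o(T).$$
Thus $H(W)\ge\kappa T-o(T)$.

Fix an integer $q\ge1$ and put $\mathcal P^q=\bigvee_{i=0}^{q-1}a^{-i}\mathcal P$. For each $0\le j<q$, the word $W$ is determined by its first $j$ letters together with the blocks $(W_k,\dots,W_{k+q-1})$ for which $0\le k<T$ and $k\equiv j\pmod q$. Apply subadditivity of entropy, sum over $j$, and then use concavity:
$$\begin{aligned}qH(W)&\le q^2\log(r+1)+\sum_{k=0}^{T-1}H(W_k,\dots,W_{k+q-1})\\&\le q^2\log(r+1)+T\,H_{\mu_T}(\mathcal P^q).\end{aligned}$$

Since $\mu$ is $a$-invariant, the atoms of $\mathcal P^q$ have $\mu$-null boundaries. Hence $H_{\mu_T}(\mathcal P^q)\to H_\mu(\mathcal P^q)$. Dividing by $qT$ and letting $T\to\infty$ gives $H_\mu(\mathcal P^q)/q\ge\kappa$. Letting $q\to\infty$ gives $h_\mu(a)\ge\kappa>0$, contrary to (2). ∎

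## 5. Proof of Theorem 1

Put
$$Z=\mathbb Z^2+\bigcup_{j\ge2}E_{K_{1/j}}.$$
By Proposition 3, this is a countable union of sets of dimension zero, so $\dim_HZ=0$.

Let $x\notin Z$ and $\varepsilon>0$. By periodicity we may assume $x\in[0,1]^2$. Choose an integer $j\ge2$ such that $\delta=1/j$ satisfies $\delta^3\le\varepsilon$. Since $x\notin E_{K_\delta}$, there is $c>0$ with $B_{K_\delta}(x,T)\ge cT^2$ for all large $T$. Lemma 2 with $T=\lfloor\frac13\log N\rfloor$ gives
$$R_\varepsilon(x,N)\ge R_{\delta^3}(x,e^{3T})\ge\frac{cT^2-4T\log T}9=\Bigl(\frac c{81}+o(1)\Bigr)(\log N)^2.$$
This proves Theorem 1, and with it Theorem U. ∎

## 6. Two remarks

**The order is optimal.** For $n\ge4\varepsilon$, the set of $x\in[0,1]^2$ with $n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon$ has area $\frac{4\varepsilon}n\bigl(1+\log\frac n{4\varepsilon}\bigr)$. Summing over $n\le N$ and applying Fatou's lemma gives
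$$\int_{[0,1]^2}\liminf_{N\to\infty}\frac{R_\varepsilon(x,N)}{(\log N)^2}\,dx\le2\varepsilon.$$
So the lower limit in Theorem 1 is finite almost everywhere, and $(\log N)^2$ cannot be replaced by a function of larger order.

**Usuki's particular exceptional sets also work.** The set $Z(\gamma)$ used in [U1, U2] contains, by definition, every $x$ whose empirical measures $T^{-2}\int_{[0,T]^2}\delta_{a_{s,t}\Lambda_x}\,ds\,dt$ accumulate at a probability measure $\mu$ with $h_\mu(a)=0$. If $x\in E_K$, these measures accumulate at an $A$-invariant probability measure supported in $K$. By (2), our set $Z$ is therefore contained in each of his sets $Z(\gamma)$.
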